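# Sharp exponential decay rates for compressible viscous flows with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal exponential rate at which finite energy weak solutions of the isentropic compressible Navier–Stokes equations on a torus return to equilibrium. The viscosities and the data are arbitrary, and the density need not be bounded. For the solutions studied by Danchin and Wang we compute the decay exponent from the distribution of the initial density near zero. We also show that, in the presence of vacuum, the effective viscous flux decays with exactly twice the exponent of the pressure (in dimension two, for $\gamma>1$).

## 1. Introduction

Let $\mathbb T^d$, $d\in\{2,3\}$, be a periodic box with normalized Lebesgue measure, and let $\lambda_1$ be the first nonzero eigenvalue of $-\Delta$. We consider
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad (\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P=\mathcal Lu,\qquad \mathcal L=\mu\Delta+(\nu-\mu)\nabla\operatorname{div}. \tag{1.1}
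$$
Here $\mu>0$, $\nu=\lambda+2\mu>0$, and $P=\rho^\gamma$ with $\gamma\ge1$. The data $(\rho,\rho u)|_{t=0}=(\rho_0,m_0)$ satisfy $\int\rho_0=1$ and $\int m_0=0$.

The case $P=\kappa\rho^\gamma$ with mean density $\bar\rho$ follows by scaling. The rates $1/\nu$, $\mu\lambda_1$, $\nu\lambda_1$ below then become $P(\bar\rho)/\nu$, $\mu\lambda_1/\bar\rho$, $\nu\lambda_1/\bar\rho$.

We write $\bar f=\int f$ and $\tilde f=f-\bar f$, and $\|\cdot\|_q$ is the $L^q$ norm. The operator $\Delta^{-1}$ acts on the mean-free part, $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$ and $\mathbb P=\mathrm{Id}-\mathbb Q$. Set
$$
H(\rho)=\rho\int_1^\rho\frac{\xi^\gamma-1}{\xi^2}\,d\xi,\qquad U=\int H(\rho),\qquad E=\frac12\int\rho|u|^2+U,
$$
$$
\mathcal D=\mu\|\nabla\mathbb Pu\|_2^2+\nu\|\operatorname{div}u\|_2^2,\qquad G=\nu\operatorname{div}u-P .
$$
The initial energy is $E_0$, and the *decay exponent* of a solution is
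$$\alpha_E=\liminf_{t\to\infty}\Big(-\frac1t\log E(t)\Big).$$

### 1.1. Known results

For $d=2$ and large $\nu$, Danchin and Mucha [DM] constructed global solutions with $0\le\rho_0\in L^\infty$, $u_0\in H^1$ and $\|\operatorname{div}u_0\|_2\le K\nu^{-1/2}$. Danchin and Wang [DW, Theorem 2.2] proved that these satisfy
$$E(t)\le 2E_0e^{-c\min(\mu,\gamma/\nu)t},$$
with an unspecified $c>0$ depending on $\sup\rho_0$, together with decay of higher norms. They asked whether $\tilde G$ decays faster than the rest of the solution for large data with vacuum [DW, Remark 2.3]. Lei and Xiong [LX] removed the restriction on $\operatorname{div}u_0$. Their rate is $K_0/\nu$, with $K_0$ again unspecified and depending on $\sup\rho_0$.

For weak solutions in bounded domains, exponential decay was proved by Fang, Zi and Zhang [FZZ] for bounded densities, and by Peng, Shi and Wu [PSW] in general. Large potential forces are treated in [KPX, SX], density-dependent bulk viscosity in [FJLL], and one-dimensional vacuum bubbles in [TWZ]. Danchin [Da] studies the slow relaxation at high viscosity near equilibrium in $\mathbb R^d$.

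To my knowledge, the optimal rate for large solutions with vacuum has not been identified in dimension $d\ge2$, and no matching lower bounds are known.

### 1.2. Classes of solutions

A *weak solution* is a pair with $0\le\rho\in C([0,\infty);L^1)$ and $u\in L^2_{\rm loc}([0,\infty);H^1)$ that has the following properties.

* It solves (1.1) in distributions, with its initial data.
* It satisfies $E\le E_0<\infty$ a.e., and $E'+\mathcal D\le0$ in distributions.
* For every $h\in C^1([0,\infty))$ that is constant near infinity, the function $h=h(\rho)$ solves
$$
\partial_th+\operatorname{div}(hu)+j\operatorname{div}u=0,\qquad j=\rho h'-h,\qquad h|_{t=0}=h(\rho_0). \tag{1.2}
$$

Such solutions exist for $\gamma>d/2$ by the Lions–Feireisl theory [Li, FNP]. Statements at a fixed time are understood for a.e. $t$. We always assume:

**(H)** Either $\gamma>d/2$, or $\gamma\ge1$ and $\rho\le\rho^*<\infty$ on $\mathbb R_+\times\mathbb T^d$.

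A weak solution is *regular* if
$$
\begin{gathered}
\rho\in L^\infty(\mathbb R_+\times\mathbb T^d),\qquad u\in L^\infty(\mathbb R_+;H^1),\qquad \nabla^2\mathbb Pu,\ \nabla G\in L^2(\mathbb R_+\times\mathbb T^d),\\
\operatorname{div}u\in L^1_{\rm loc}([0,\infty);L^\infty),\qquad u_t\in L^2_{\rm loc}((0,\infty);L^2).
\end{gathered}\tag{1.3}
$$

The Danchin–Mucha solutions are regular. Indeed, their existence theorem ([DM], restated as [DW, Theorem 2.1]) gives the energy equality and all of (1.3) except the last property. It also gives $\sqrt\rho\,\dot u,\ \sqrt t\,\nabla\dot u\in L^2_{\rm loc}(L^2)$, where $\dot u=u_t+u\cdot\nabla u$. The last property follows by Poincaré's inequality, since $u\in L^\infty(L^4)$ and $\nabla u\in L^2_{\rm loc}(L^4)$. Equation (1.2) follows from [DL]. The density bound for these solutions is independent of $\nu$ [DW, Theorem 2.2(5)].

### 1.3. New results

Define
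$$
\Lambda=\min\Big\{\frac1\nu,\ 2\mu\lambda_1,\ \nu\lambda_1\Big\},\qquad \Lambda_*=\min\Big\{\frac{2\gamma}\nu,\ 2\mu\lambda_1,\ \nu\lambda_1\Big\}.
$$
At frequency $k\neq0$, the eigenvalues of the linearized system are $-\mu|k|^2$ and the roots of
$$\omega^2+\nu|k|^2\omega+\gamma|k|^2=0. \tag{1.4}$$
Thus $\Lambda_*$, twice the spectral gap, is the energy decay rate predicted by linearization. The optimal nonlinear rate is $\Lambda$.

**Theorem 1 (optimal rate for all weak solutions).** *Let $\mu,\nu>0$ be arbitrary.*

*(a) Every weak solution satisfying (H) obeys*
$$E(t)\le CE_0e^{-\Lambda t}.$$
*The constant $C$ depends only on $\mathbb T^d,\gamma,\mu,\nu$ and an upper bound for $E_0$, and on $\rho^*$ if $\gamma\le d/2$. It stays bounded as $\nu\to\infty$.*

*(b) Let $\gamma>d/2$. There are bounded data of arbitrarily small positive energy for which every weak solution satisfies $E(t)\ge cE_0e^{-\Lambda t}$, with $c>0$.*

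If $\nu\Lambda_*\le1$, then $\Lambda=\Lambda_*$. Otherwise the decay depends on how close $\rho_0$ is to vacuum. Put
$$\theta(\rho_0)=\sup\{s>0:\rho_0^{-s}\in L^1\},\qquad\sup\emptyset=0 .$$

**Theorem 2 (the initial density determines the rate).** *Let $(\rho,u)$ be regular and let $\ell:=\nu\Lambda_*>1$. There are $c,C>0$, depending on the solution, such that with $\varepsilon=e^{-t/\nu}$,*
$$
c\,\varepsilon\,\big|\{\rho_0\le c\varepsilon\}\big|\ \le\ U(t)\ \le\ E(t)\ \le\ C\varepsilon^{\ell}\int(\rho_0+\varepsilon)^{1-\ell}. \tag{1.5}
$$
*Consequently:*

*(i) If $|\{\rho_0\le\xi\}|\asymp\xi^\theta$ as $\xi\to0$, with $0\le\theta<\ell-1$, then $E(t)\asymp\|\tilde P(t)\|_2^2\asymp e^{-(1+\theta)t/\nu}$ as $t\to\infty$. The case $\theta=0$ is that of a vacuum set of positive measure.*

*(ii) If $\rho_0^{1-\ell}\in L^1$, then $E(t)\le Ce^{-\Lambda_*t}$.*

*(iii) If $\theta(\rho_0)\le\ell-1$, then $\alpha_E=(1+\theta(\rho_0))/\nu$.*

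The next theorem answers the question of Danchin and Wang in the sense of exponential rates. Its hypothesis $\Lambda_*=2\gamma/\nu$ holds for all large $\nu$.

**Theorem 3 (the effective flux).** *Let $(\rho,u)$ be regular and let $\Lambda_*=2\gamma/\nu$. Put $\kappa_2=1$ and $\kappa_3=5/6$. For every $0<\beta<\min\{\gamma/\nu,\kappa_d\alpha_E\}$,*
$$
\|\tilde G(t)\|_2+\|\nabla\mathbb Pu(t)\|_2+\|u(t)\|_2\le C_\beta e^{-\beta t}. \tag{1.6}
$$
*In particular, let $d=2$ and $|\{\rho_0=0\}|>0$. Then $\|\tilde P(t)\|_2\asymp e^{-t/(2\nu)}$, whereas $\|\tilde G(t)\|_2=O(e^{-\beta t})$ for every $\beta<1/\nu$. If $\gamma>1$, this last bound fails for every $\beta>1/\nu$.*

**Theorem 4 (large bulk viscosity).** *There are $\nu_1$ and $C$, depending only on $\mathbb T^d,\gamma,\mu,\rho^*$ and an upper bound for $E_0$, such that the following holds for $\nu\ge\nu_1$ and every weak solution with $\rho\le\rho^*$.*

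*(a) $E(t)\le\big(1+C\nu^{-1}\log\nu\big)E_0\,e^{-t/\nu}$.*

*(b) If the solution is regular and $U(0)>C\nu^{-1/4}$, then $\alpha_E\le2\gamma/\nu+C/\nu^2$.*

Part (a) is the sharp form of the energy estimate of [DW]. By Theorems 2 and 4, for every nonconstant $\rho_0$ and all large $\nu$, the Danchin–Mucha solutions satisfy
$$
\alpha_E=\frac{1+\theta(\rho_0)}\nu\quad\text{if }\theta(\rho_0)\le2\gamma-1,\qquad\qquad \frac{2\gamma}\nu\le\alpha_E\le\frac{2\gamma}\nu+\frac C{\nu^2}\quad\text{otherwise}.
$$

No new existence theorem is claimed, and I do not claim that $\kappa_3=5/6$ is optimal.

**Method.** Testing the momentum equation with $\nabla\Delta^{-1}h(\rho)$ goes back to [Li, FNP], and tests of this kind underlie the Lyapunov functionals of [FZZ, PSW, DW]. The main new step is a choice of $h$, and of a weight for each frequency, that loses nothing either at vacuum or near equilibrium. Other borrowed ideas are credited where they are used.

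## 2. Preliminaries

In Sections 2 and 3, the positive constants $C,c,\delta$ have the dependence stated in Theorem 1(a), and they can be taken independent of $\nu$ for large $\nu$. Since $E\le E_0$, the exponent $\delta$ may be decreased freely.

Write
$$a=\rho-1,\qquad p=\rho^\gamma-1,\qquad\sigma=\operatorname{div}u .$$
Then $|a|\le|p|$, $H(0)=1$, $H''=\gamma\rho^{\gamma-2}$, and
$$
\rho H'-H=p,\qquad p=\gamma a+(\gamma-1)H,\qquad\bar p=(\gamma-1)U\ge0. \tag{2.1}
$$
Differentiating $(p^2-2\gamma H)/\rho$ gives the identity
$$p^2-2\gamma H=(2\gamma-1)\,\rho\int_1^\rho p(\xi)^2\xi^{-2}\,d\xi .$$
Since $|p(\xi)|\le|p(\rho)|$ for $\xi$ between $1$ and $\rho$, it follows that
$$
-(2\gamma-1)\,a_-\,p^2\le p^2-2\gamma H\le(2\gamma-1)\,a_+\,p^2. \tag{2.2}
$$
In particular $H\le p^2$. For bounded densities we also have
$$U\le\|\tilde p\|_2^2\le CU. \tag{2.3}$$
To see the first inequality, put $\varrho=\bar P^{1/\gamma}\ge1$. Then $\tilde p^2=\bar P^2p(\rho/\varrho)^2\ge\bar PH(\rho/\varrho)$. The function $\bar PH(\rho/\varrho)-H(\rho)$ is affine in $\rho$, so its integral equals its value at $\rho=1$, which is nonnegative. The second inequality holds because $H\asymp a^2\asymp p^2$ on bounded sets.

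Let $r=\min(\gamma,2)$ in the first case of (H), and $r=2$ in the second. Since $H\ge c\rho^\gamma$ for $\rho\ge2$, we have $\|a\|_r\le CE^{1/2}$. Since $r>d/2$, we can fix $n\in(2r',\infty)$ and $q\in(1,2)$ with
$$H^1\subset L^n,\qquad W^{1,q}\subset L^{2r'}.$$
Conservation of mass and momentum gives $\bar u=-\int a\tilde u$. Hence
$$
|\bar u|\le CE^{1/2}\|\nabla u\|_2,\qquad \|u\|_n^2+\int\rho|u|^2\le C\|\nabla u\|_2^2\le C\mathcal D. \tag{2.4}
$$

Call $h$ *admissible* in either of two cases:

* $h$ is as in (1.2), is smooth near $1$, and $h(1)=0$;
* $h=\mathbf 1_{\{0\}}$, in which case we set $j=-h$.

Equation (1.2) also holds in the second case: apply it to $(1-N\rho)_+^2$ and let $N\to\infty$ (compare [NP]). For admissible $h$ we have $|h|+|j-j(1)|\le C\min(1,H^{1/2})$, so
$$\|h\|_s+\|j-j(1)\|_s\le CE^{1/s}\qquad(2\le s<\infty). \tag{2.5}$$

**Lemma 5.** *Let $h$ be admissible. Let $M$ be a Fourier multiplier with real even symbol $M_k$, where $M_0=0$ and $M_k=M_\infty$ for all but finitely many $k$. Set*
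$$\phi=\nabla\Delta^{-1}Mh,\qquad I=\int\rho u\cdot\phi .$$
*Then $I$ is locally absolutely continuous on $[0,\infty)$, with initial value given by the data. Moreover $|I|\le CE^{1/2}\|h\|_q\le CE$, and*
$$
I'=\int(p-\nu\sigma)Mh-j(1)\int\mathbb Qu\cdot M\mathbb Qu+O\big(E^\delta\|\nabla u\|_2^2\big). \tag{2.6}
$$
*The constants are proportional to $|M_\infty|+\sum_k|M_k-M_\infty|$.*

*Proof.* The bound on $I$ follows from $|I|\le\|\sqrt\rho u\|_2\|\rho\|_r^{1/2}\|\phi\|_{2r'}$. By (1.2),
$$\phi_t=-j(1)M\mathbb Qu-M\mathbb Q(hu)-\nabla\Delta^{-1}M\big((j-j(1))\sigma\big).$$
Test the momentum equation with a spatial mollification of $\phi$. We can pass to the limit because:

* $\phi\in L^\infty(W^{1,s})$ for all $s<\infty$;
* $\phi_t\in L^2_{\rm loc}(L^{2r'})$;
* $\operatorname{div}\phi=Mh$ is bounded, while $P\in L^\infty(L^1)$.

This gives (2.6), with remainder
$$
\int\rho u\otimes u:\nabla\phi-\int\rho u\cdot M\mathbb Q(hu)-\int\rho u\cdot\nabla\Delta^{-1}M\big((j-j(1))\sigma\big)-j(1)\int au\cdot M\mathbb Qu .
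$$
Define $s\in(2,\infty)$ by $1/r+2/n+1/s=1$. The first two terms are bounded by $C\|\rho\|_r\|u\|_n^2\|h\|_s$. The third is bounded by $C\|\rho\|_r\|u\|_{2r'}\|\sigma\|_2\|j-j(1)\|_{2q/(2-q)}$. The fourth is bounded by $C\|a\|_r\|u\|_{2r'}^2$. Now use (2.4) and (2.5). ∎

We first need decay at some rate, in the spirit of [PSW, DW].

**Lemma 6.** *We have $E(t)\le4E_0e^{-ct/\nu}$.*

*Proof.* Take $Mf=\tilde f$, and an admissible concave nondecreasing $h$ with $h=a$ on $[0,2]$. Jensen's inequality gives $\bar h\le0$. By (H), $ph\ge cH$ on the range of the density. Hence $\int p\tilde h\ge cU$. Lemma 5, Young's inequality and (2.4) give $I'\ge cE-C\nu\mathcal D$.

For a small fixed $\eta>0$, the function $E-\eta I/\nu$ therefore lies between $E/2$ and $2E$, and its derivative is at most $-c\eta E/\nu$. ∎

## 3. A sharp Lyapunov functional

**Proposition 7.** *There is a function $L(t)$, with $C^{-1}E\le L\le CE$, such that in distributions*
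$$L'+\Lambda L\le\frac C\nu E^{1+\delta}, \tag{3.1}$$
$$L'+\Lambda_*L\le\frac C\nu E^{1+\delta}+\frac C\nu\int p_-^3. \tag{3.2}$$

*Proof.* **Step 1: a pointwise inequality.** In the bounded case of (H), let $R=\max(2,\rho^*)$. Otherwise choose $R\ge2$ with $p(R)\ge2\gamma/(\gamma-1)$. Fix an admissible nondecreasing $h\le p$ with $h=p$ on $[0,R]$. Then $j(1)=\gamma$.

We prove (3.1) and (3.2) together, by setting respectively
$$(\alpha,b,Z)=\big(\Lambda,\ \min(\rho,1)h,\ 0\big)\qquad\text{or}\qquad(\alpha,b,Z)=\big(\Lambda_*,\ h,\ (2\gamma-1)p_-^3\big).$$
Let $\tau=\nu\alpha/(2\gamma)\in(0,1]$. We claim that, on the range of the density,
$$2ph-h^2-2\gamma\tau H\ge(1-\tau)b^2-Z. \tag{3.3}$$

For $\rho\ge1$ we have $b=h$ and $2ph-h^2\ge ph\ge\max(h^2,2\gamma H)$, which gives (3.3). Here $ph\ge2\gamma H$ follows from (2.2) on $[1,R]$, and from $(\gamma-1)H\le p$ beyond $R$.

For $\rho\le1$, (2.2) shows that the left side of (3.3) is at least
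$$(1-\tau)p^2-\tau(2\gamma-1)(1-\rho)p^2 .$$
This proves (3.3) in the second case. In the first case $\tau\le1/(2\gamma)$, so $\tau(2\gamma-1)\le1-\tau$. The last display is then at least $(1-\tau)\rho p^2\ge(1-\tau)b^2$.

We also have $|p-h|+|b-\gamma a|\le CH$ and $|h-b|\le C\min(H,1)$. For any $f$ with $|f|\le C\min(H,1)$,
$$\|\nabla\Delta^{-1}f\|_2\le C\|f\|_{6/5}\le CE^{5/6}. \tag{3.4}$$

**Step 2: the multiplier.** Put $s=2\gamma/\nu$. For $k\ne0$, put $K=\nu|k|^2$ and
$$
\beta_k=\begin{cases}K/2,&K<2s,\\ 3s/4,&K=2s,\\ s,&K>2s.\end{cases}
$$
For $x,y\in\mathbb C$ define
$$
\mathsf E_k=\tfrac12|y|^2+\beta_k\operatorname{Re}(x\bar y)+\tfrac{sK}4|x|^2,\qquad
\mathsf N_k=(K-\beta_k)|y|^2+\beta_kK\operatorname{Re}(x\bar y)+\tfrac{\beta_ksK}2|x|^2 .
$$
The numbers $2\beta_k^2/(sK)$ are smaller than $1$ and tend to $0$ as $|k|\to\infty$. Hence
$$\vartheta^2:=\sup_{k\ne0}\frac{2\beta_k^2}{sK}<1,$$
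and each $\mathsf E_k$ is nonnegative. Moreover
$$\mathsf N_k\ge\min(K,s)\,\mathsf E_k\ge\alpha\,\mathsf E_k. \tag{3.5}$$
We check the three cases.

* If $K<2s$, then $\mathsf N_k=K\mathsf E_k$.
* If $K=2s$, then $\mathsf N_k-s\mathsf E_k=\frac s4\big(3|y|^2+3s\operatorname{Re}(x\bar y)+s^2|x|^2\big)\ge0$.
* If $K>2s$, then $\mathsf N_k-s\mathsf E_k=(K-\frac32s)|y|^2+s(K-s)\operatorname{Re}(x\bar y)+\frac{s^2K}4|x|^2$. The discriminant is $s^3(2s-K)/2<0$.

Let $M$ have symbol $M_k=\beta_k/\gamma$, with $M_0=0$. Then
$$M=\frac2\nu(\mathrm{Id}-S),$$
where $S$ is a multiplier of finite rank. If $\nu^2\lambda_1>4\gamma$, then $Sf=\bar f$. Let $\phi$ and $I$ be as in Lemma 5.

**Step 3: coercivity.** Put $h_*=\operatorname{sgn}(a)\sqrt{2\gamma\min(H,1)}$. Taylor expansion at $\rho=1$ gives $|h-h_*|\le C\min(H,1)$. Since $\gamma M_k^2/|k|^2\le\vartheta^2$, (3.4) gives
$$\|\phi\|_2\le\vartheta\sqrt{2U}+\frac C\nu E^{5/6}.$$
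Therefore
$$
|I|\le\|\sqrt\rho u\|_2\big(\|\phi\|_2+\|a\|_r^{1/2}\|\phi\|_{2r'}\big)\le\vartheta E+\frac C\nu E^{5/4}. \tag{3.6}
$$

**Step 4: reduction to the quadratic forms.** Let $\mathcal R$ denote any quantity with
$$|\mathcal R|\le\frac C\nu E^\delta\big(E+\|\nabla u\|_2^2\big).$$
By $\alpha\le2\gamma/\nu$ and (2.4), the terms $\alpha\int a|u|^2$, $\alpha|\bar u|^2$ and $\alpha\int au\cdot\phi$ are of this type. Since $\alpha\le2\mu\lambda_1$, we have $\frac\alpha2\|\mathbb P\tilde u\|_2^2\le\mu\|\nabla\mathbb Pu\|_2^2$. The energy inequality and Lemma 5 now give
$$(E-I)'+\alpha(E-I)\le T_1+T_2+\mathcal R,$$
where
$$T_1=-\nu\|\sigma\|_2^2-\int(p-\nu\sigma)Mh+\alpha U,$$
$$T_2=\gamma\int\mathbb Qu\cdot M\mathbb Qu+\frac\alpha2\|\mathbb Qu\|_2^2-\alpha\int\mathbb Qu\cdot\nabla\Delta^{-1}Mh .$$
Completing the square, we find
$$
T_1=-\frac1\nu\|\nu\sigma-h\|_2^2-\frac1\nu\int\big(2ph-h^2-2\gamma\tau H\big)+\frac2\nu\int(p-\nu\sigma)Sh .
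$$
Define $\sigma_1$ by $\nu\sigma_1-b=\nu\sigma-h$. Then
$$
\frac2\nu\int(p-\nu\sigma)Sh-\frac2\nu\int(b-\nu\sigma_1)Sb=\frac2\nu\int(p-h)Sh+\frac2\nu\int(h-b)\,S(h-\nu\sigma)=\mathcal R .
$$
Here we used that $S$ maps $L^1$ to $L^\infty$ and that $\|p-h\|_1+\|h-b\|_1\le CE$. The bound is uniform for large $\nu$, because then $S\sigma=0$. Applying (3.3) and expanding the square again, we obtain
$$
T_1\le-\nu\|\sigma_1\|_2^2-\int(b-\nu\sigma_1)Mb+\frac\alpha{2\gamma}\|b\|_2^2+\frac1\nu\int Z+\mathcal R .
$$
By (3.4), replacing $h$ by $b$ and $\mathbb Qu=\nabla\Delta^{-1}\sigma$ by $\nabla\Delta^{-1}\sigma_1$ changes $T_2$ only by a term $\mathcal R$.

For $k\neq0$ write $\hat b(k)=-\gamma|k|x_k$ and $\hat\sigma_1(k)=|k|y_k$. Since $\gamma|k|^2=sK/2$, Parseval's identity gives
$$
T_1+T_2\le-\sum_{k\ne0}(\mathsf N_k-\alpha\mathsf E_k)(x_k,y_k)+\frac\alpha{2\gamma}\Big(\int b\Big)^2+\frac1\nu\int Z+\mathcal R .
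$$
The sum is nonnegative by (3.5). Also $|\int b|=|\int(b-\gamma a)|\le CE$. Hence, with some $\delta\le1/4$,
$$(E-I)'+\alpha(E-I)\le\frac C\nu E^\delta(E+\mathcal D)+\frac1\nu\int Z. \tag{3.7}$$

**Step 5: conclusion.** The function $E$ agrees a.e. with a nonincreasing function, so $(E^{1+\delta})'\le-E^\delta\mathcal D$ in distributions. Set
$$L=E-I+\frac A\nu E^{1+\delta}$$
with $A$ large. By (3.6), $(1-\vartheta)E\le L\le CE$. The added term absorbs $E^\delta\mathcal D$ in (3.7). This proves (3.1) and (3.2). ∎

**Proof of Theorem 1(a).** By (3.1), $L'+\Lambda L\le C\nu^{-1}E^\delta L$. By Lemma 6, $\nu^{-1}\int_0^\infty E^\delta dt\le C$. Apply Gronwall's lemma. ∎

## 4. Optimality: proof of Theorem 1(b)

Fix the parameters and consider data with $E_0\le1$. Part (a) and the inequality $\int_t^\infty\mathcal D\le E(t)$ give
$$\int_0^\infty e^{\beta t}(E+\mathcal D)\,dt\le C_\beta E_0\qquad(\beta<\Lambda). \tag{4.1}$$

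**Case $\Lambda=1/\nu$.** Take $m_0=0$. Let $\rho_0$ vanish on a set of small measure $\eta$ and equal $(1-\eta)^{-1}$ elsewhere. Then $E_0\asymp\eta$.

Apply Lemma 5 with $h=\mathbf 1_{\{0\}}$ and $Mf=\tilde f$. The vacuum volume $V=\int h$ satisfies $V\le E$, and $V'=\int h\sigma$ by (1.2). Since $\int p\tilde h=-(1+\bar p)V$ and $j(1)=0$, we get
$$I'=-(1+\bar p)V-\nu V'+O(E^\delta\mathcal D),\qquad|I|\le CE^{1/2}V^{1/q}\le CE^{1+\delta}.$$
The last step uses $q<2$. So $Y=V+I/\nu$ satisfies $Y(0)=\eta$ and
$$Y'+Y/\nu=O\big(E^\delta(E+\mathcal D)\big).$$
By part (a) and (4.1), $|e^{t/\nu}Y(t)-\eta|\le C\eta^{1+\delta}$. For small $\eta$ we conclude that $E(t)\ge V(t)\ge\frac\eta2e^{-t/\nu}$.

**Case $\Lambda=2\mu\lambda_1$ or $\Lambda=\nu\lambda_1$.** Fix $k$ with $|k|^2=\lambda_1$, and let $F=(\hat a(k),\widehat{\rho u}(k))$. We have
$$\|au\|_1+\|\rho u\otimes u\|_1+\|p-\gamma a\|_1\le C(E+\mathcal D).$$
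So (1.1) gives $F'=A_kF+O(E+\mathcal D)$, where $A_k$ is the matrix of the linearized system.

This matrix has an eigenvalue $\omega$ with $\operatorname{Re}\omega=-\Lambda/2$. If $\Lambda=2\mu\lambda_1$, take $\omega=-\mu\lambda_1$. If $\Lambda=\nu\lambda_1$, then $\nu^2\lambda_1\le1<4\gamma$, and either root of (1.4) will do. Let $\zeta$ be a corresponding left eigenvector.

Choose real trigonometric data $(\rho_0-1,m_0)$ with frequencies $\pm k$ and size $O(\eta)$, such that $\zeta F(0)=\eta$. Then $E_0\asymp\eta^2$, and (4.1) gives
$$|e^{-\omega t}\zeta F(t)-\eta|\le C\eta^2 .$$
Since $|F|^2\le CE$, the claim follows for small $\eta$. ∎

## 5. Proof of Theorem 2

In Sections 5 and 6, constants may depend on the regular solution and on $\nu$. From $\nu\sigma=\tilde G+\tilde p$ we get
$$\|u\|_{C^{1/4}}\le C\|\nabla u\|_4\le C\big(1+\|\nabla^2\mathbb Pu\|_2+\|\nabla G\|_2\big). \tag{5.1}$$
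Since $u\in L^\infty(H^1)$ and $\sigma\in L^1_{\rm loc}(L^\infty)$, the DiPerna–Lions theory [DL] provides a flow $X(t,y)$ of $u$, defined for a.e. $y$, such that
$$
J:=\exp\int_0^t\sigma(t',X(t',y))\,dt',\qquad\int f\,dx=\int f(X)J\,dy,\qquad\rho(t,X)J=\rho_0. \tag{5.2}
$$

**Step 1: the flux along trajectories.** We use the commutator device of Desjardins [De]. Put $\psi=\Delta^{-1}\operatorname{div}(\rho u)$ and $R_{il}=\partial_i\partial_l\Delta^{-1}$. The momentum equation gives
$$
\tilde G=\psi_t+u\cdot\nabla\psi+\mathcal C,\qquad\mathcal C=\sum_{i,l}\big(R_{il}(u_l\,\rho u_i)-u_lR_{il}(\rho u_i)\big).
$$
By interpolation between $L^2$ and $L^6$, and Theorem 1,
$$\|\psi\|_\infty\le C\|\rho u\|_4\le Ce^{-\delta t}.$$
Away from the origin the kernel of $R_{il}$ is $O(|x|^{-d})$, and $|x|^{1/4-d}\in L^{16/15}$. Hence
$$\|\mathcal C\|_\infty\le C\|u\|_{C^{1/4}}\|\rho u\|_{16}\le CE^{1/16}\big(1+\|\nabla u\|_4^2\big).$$
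By (1.3), (5.1) and Theorem 1, $\int_s^\infty\|\mathcal C\|_\infty dt\le Ce^{-\delta s}$.

Both $\psi_t$ and $\nabla\psi$ lie in $L^\infty(L^2)$. So the chain rule for $\psi(t,X(t,y))$ holds for a.e. $y$, by mollification and (5.2). Put $g=\nu\sigma-p=\tilde G-\bar p$, and recall that $0\le\bar p\le CE$. We obtain, for a.e. $y$ and all $0\le s\le t$,
$$
|B(s,t)|\le Ce^{-\delta s},\qquad B(s,t):=\frac\gamma\nu\int_s^tg(t',X(t',y))\,dt'. \tag{5.3}
$$

**Step 2: the Jacobian.** By (5.2), $J^\gamma$ solves the linear equation
$$\partial_tJ^\gamma=\frac\gamma\nu\big(\rho_0^\gamma-(1-g)J^\gamma\big).$$
Therefore
$$
J^\gamma=\varepsilon^\gamma e^{B(0,t)}+\rho_0^\gamma\,\Theta,\qquad\Theta=\frac\gamma\nu\int_0^te^{-\gamma(t-s)/\nu}e^{B(s,t)}\,ds .
$$
By (5.3), $\Theta\asymp1-\varepsilon^\gamma$, and $|\Theta-1|\le Ce^{-\delta t}$ after decreasing $\delta$. Since $\rho_0$ is bounded, we get
$$J\asymp\rho_0+\varepsilon,\qquad\rho(t,X)\asymp\frac{\rho_0}{\rho_0+\varepsilon}, \tag{5.4}$$
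uniformly in $(t,y)$. Also $p(t,X)=-\varepsilon^\gamma e^{B(0,t)}J^{-\gamma}+(1-\Theta)\rho(t,X)^\gamma$, so
$$-C\Big(\frac\varepsilon{\rho_0+\varepsilon}\Big)^\gamma-Ce^{-\delta t}\le p(t,X)\le Ce^{-\delta t}. \tag{5.5}$$

**Step 3: the lower bound in (1.5).** For small $c$, (5.4) gives $\rho(t,X)\le1/2$ on $\{\rho_0\le c\varepsilon\}$. Hence
$$U=\int H(\rho(t,X))J\,dy\ge c'H(1/2)\,\varepsilon\,|\{\rho_0\le c\varepsilon\}| .$$

**Step 4: the upper bound in (1.5).** If $0\le x\le x_1+x_2$ with $x_1,x_2\ge0$, then $x^3\le8x_1^3+2x_2x^2$. We apply this to (5.5) and use (5.2), (5.4) and $3\gamma\ge\ell+1$. This gives
$$\int p_-^3\,dx\le Ce^{-\delta t}E+C\varepsilon^{\ell+1}\int(\rho_0+\varepsilon)^{-\ell}dy .$$
Insert this in (3.2), and note that $e^{-\Lambda_*t}=\varepsilon^\ell$. Gronwall's lemma and the substitution $\xi=e^{-t'/\nu}$ give
$$
\varepsilon^{-\ell}L(t)\le C+C\int\!\!\int_\varepsilon^1(\rho_0+\xi)^{-\ell}\,d\xi\,dy\le C\int(\rho_0+\varepsilon)^{1-\ell}dy .
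$$
The last step uses $\ell>1$ and the boundedness of $\rho_0$. This proves (1.5).

**Step 5: the consequences.** Statement (ii) is immediate. Statement (i) follows from (1.5), (2.3) and
$$\int(\rho_0+\varepsilon)^{1-\ell}dy=(\ell-1)\int_0^\infty\frac{|\{\rho_0\le\xi\}|}{(\xi+\varepsilon)^\ell}\,d\xi .$$
For (iii), note that $\varepsilon^\ell(\rho_0+\varepsilon)^{1-\ell}\le\varepsilon^{1+s}\rho_0^{-s}$ for $0\le s\le\ell-1$. Hence $\alpha_E\ge(1+\theta(\rho_0))/\nu$. Conversely, if $\alpha_E>(1+s)/\nu$ with $s>0$, the lower bound in (1.5) gives $|\{\rho_0\le\xi\}|\le C\xi^s$. Hence $\theta(\rho_0)\ge s$. ∎

## 6. Proof of Theorem 3

We use the effective velocity (see [Ho, Ha]). Put
$$
v=\nu^{-1}\nabla\Delta^{-1}p,\qquad w=u-v,\qquad N=\frac12\int\rho|w|^2,\qquad\mathcal A=\mu\|\nabla\mathbb Pw\|_2^2+\nu\|\operatorname{div}w\|_2^2 .
$$
Then $\nu\operatorname{div}w=\tilde G$ and $\mathbb Pw=\mathbb Pu$. Equation (1.2) for $p$ gives
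$$
v_t=-\frac\gamma\nu\mathbb Qu+f,\qquad f=-\frac1\nu\Big(\mathbb Q(pu)+(\gamma-1)\nabla\Delta^{-1}(p\sigma)\Big). \tag{6.1}
$$
Since $\mathcal Lv=\nabla p$, the momentum equation becomes
$$\rho(w_t+u\cdot\nabla w)-\mathcal Lw=-\rho(v_t+u\cdot\nabla v). \tag{6.2}$$
By (1.3) and (6.1), $w\in L^2_{\rm loc}(H^2)$ and $w_t\in L^2_{\rm loc}((0,\infty);L^2)$. This justifies testing (6.2) with $w$ and with $w_t$. The first test gives
$$N'+\mathcal A=-\int\rho w\cdot(v_t+u\cdot\nabla v). \tag{6.3}$$

**Step 1: the $L^2$ estimate.** Put
$$W=N+\tfrac12\|v\|_2^2,\qquad\mathcal B=\mathcal A-\frac\gamma\nu\|\mathbb Qw\|_2^2+\frac\gamma\nu\|v\|_2^2 .$$
Test (6.1) with $v$, add (6.3), and use $\mathbb Qu=v+\mathbb Qw$. The terms $\frac\gamma\nu\int v\cdot w$ cancel, leaving
$$
W'+\mathcal B=\frac\gamma\nu\int aw\cdot\mathbb Qu+\int(v-\rho w)\cdot f-\int\rho w\cdot(u\cdot\nabla v). \tag{6.4}
$$
The hypothesis $\Lambda_*=2\gamma/\nu$ means that $\mu\lambda_1\ge\gamma/\nu$ and $\nu\lambda_1\ge2\gamma/\nu$. Hence
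$$\mathcal B\ge\tfrac12\mathcal A,\qquad\mathcal B\ge\frac\gamma\nu\big(\|\tilde w\|_2^2+\|v\|_2^2\big).$$
Also $|\bar w|=|\bar u|\le\|a\|_2(\|v\|_2+\|\tilde w\|_2)$. Therefore
$$\|w\|_{H^1}^2+\|v\|_2^2\le C\mathcal B,\qquad\frac{2\gamma}\nu W\le(1+CE^{1/2})\mathcal B. \tag{6.5}$$

Take $z=6/5$ if $d=3$, and $z\in(1,6/5]$ close to $1$ if $d=2$. By the assumption on $\beta$, we then have $E^{1/z}\le Ce^{-\beta t}$. In both dimensions $W^{1,z}\subset L^2$ and $W^{1,2z}\subset L^{2z'}$. So
$$\|pv\|_2+\|v\cdot\nabla v\|_2+\|p\operatorname{div}v\|_z\le C\|p\|_{2z}^2\le CE^{1/z},$$
$$\|pw\|_2+\|w\cdot\nabla v\|_2+\|p\operatorname{div}w\|_z\le C\|p\|_3\|w\|_{H^1}\le CE^{1/3}\mathcal B^{1/2}.$$
It follows that
$$\|f\|_2+\|u\cdot\nabla v\|_2\le Ce^{-\beta t}+CE^{1/3}\mathcal B^{1/2}. \tag{6.6}$$
The right side of (6.4) is thus at most $CE^{1/3}\mathcal B+Ce^{-\beta t}\mathcal B^{1/2}$.

Fix $\beta'\in(\beta,\gamma/\nu)$. Since $E\to0$, (6.5) gives $W'+2\beta'W+c\mathcal B\le Ce^{-2\beta t}$ for large $t$. Hence
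$$W(t)+\int_t^\infty\mathcal B\le Ce^{-2\beta t}. \tag{6.7}$$

**Step 2: the $H^1$ estimate.** Test (6.2) with $w_t$ and use $\|\nabla^2w\|_2\le C\|\mathcal Lw\|_2$. This gives
$$\mathcal A'+c\|\nabla^2w\|_2^2\le C\|u\cdot\nabla w\|_2^2+C\|v_t+u\cdot\nabla v\|_2^2 .$$
We have $\|u\cdot\nabla w\|_2^2\le\|u\|_6^2\|\nabla w\|_3^2\le C\|\nabla w\|_2\|\nabla^2w\|_2$. With (6.1), (6.5) and (6.6), this yields $\mathcal A'\le C(\mathcal B+e^{-2\beta t})$.

Integrate from $s$ to $t$, average over $s\in(t-1,t)$, and use (6.7). We get $\mathcal A(t)\le Ce^{-2\beta t}$. Since $\|u\|_2^2\le C(W+\mathcal A)$, this proves (1.6).

If $d=2$ and $|\{\rho_0=0\}|>0$, Theorem 2(i) gives $\alpha_E=1/\nu$ and $\|\tilde P\|_2\asymp e^{-t/(2\nu)}$. So (1.6) holds for every $\beta<1/\nu$.

**Step 3: sharpness.** Assume in addition that $\gamma>1$. Suppose, for a contradiction, that $\|\tilde G\|_2=O(e^{-\beta t})$ for some $\beta\in(1/\nu,5/(4\nu))$. By Step 2, $\|u\|_2=O(e^{-3t/(4\nu)})$. Hence
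$$\|\rho u\otimes u\|_1+\|au\|_1=O(e^{-\beta t}).$$
We use the identities
$$
a_{tt}=\operatorname{div}\operatorname{div}(\rho u\otimes u)-\Delta G,\qquad\sigma=-a_t-\operatorname{div}(au),\qquad(\gamma-1)\tilde H=\nu\sigma-\tilde G-\gamma a .
$$
Fix $k\ne0$. The $k$-th Fourier coefficients of $a$ and $a_t$ tend to zero, so we may integrate the first identity twice from $t=\infty$. We find successively that the $k$-th coefficients of $a_t$, $a$, $\sigma$ and $H(\rho)$ are $O(e^{-\beta t})$.

Since $U\le Ce^{-t/\nu}$, (5.2) and (5.4) now give, for every nonnegative trigonometric polynomial $\varphi$,
$$c\int_{\{\rho_0=0\}}\varphi(X(t,y))\,dy\le e^{t/\nu}\int\varphi H(\rho(t))\le C\int\varphi+o(1). \tag{6.8}$$
Next,
$$\|u\|_\infty\le C\|\nabla u\|_4\le C\big(\|p\|_4+\|\nabla w\|_2^{1/2}\|\nabla^2w\|_2^{1/2}\big)\in L^1(\mathbb R_+).$$
So $X(t,y)$ has a limit $X_\infty(y)$ as $t\to\infty$. Let $\mathfrak m$ be the image of $\mathbf 1_{\{\rho_0=0\}}dy$ under $X_\infty$. By (6.8), $\mathfrak m\le C\,dx$. Since $\rho(t)\to1$ in $L^1$, the image of $\rho_0\,dy$ under $X_\infty$ is $dx$.

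We show that $\mathfrak m$ is nevertheless singular, using a one-sided maximal function argument in the spirit of [CC]. Put $\mathsf m=(\mathcal M|\nabla u|^3)^{1/3}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Morrey's inequality gives
$$|u(x)-u(x')|\le C\,\mathsf m(x)\operatorname{dist}(x,x')\qquad\text{for all }x,x' .$$
Moreover,
$$\int\rho_0\int_0^\infty\mathsf m(t,X)\,dt\,dy=\int_0^\infty\!\!\int\rho\,\mathsf m\,dx\,dt\le C\int_0^\infty\|\nabla u\|_4\,dt<\infty .$$
So for $\rho_0\,dy$-almost every $y$, and every trajectory starting at some $y'\ne y$,
$$\operatorname{dist}\big(X_\infty(y),X_\infty(y')\big)\ge\operatorname{dist}(y,y')\exp\Big(-C\int_0^\infty\mathsf m(t,X(t,y))\,dt\Big)>0 .$$
By Lusin's theorem, choose a set $A\subset\{\rho_0>0\}$ of such points $y$, with $\int_A\rho_0=1$, whose image $X_\infty(A)$ is a countable union of compact sets. Then $|X_\infty(A)|=1$ and $\mathfrak m(X_\infty(A))=0$. Together with $\mathfrak m\le C\,dx$, this forces $\mathfrak m=0$. That contradicts $|\{\rho_0=0\}|>0$. ∎

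## 7. Proof of Theorem 4

Here constants are again independent of $\nu$, and $\nu$ is large. Thus $\Lambda=1/\nu$. In Section 3 we now have $h=p$ and $Mf=2\tilde f/\nu$, and $|L-E|\le CE/\nu$. With the notation of Section 6, the decomposition $u=w+v$ and (2.4) give
$$\|\nabla u\|_2^2+N\le C(\mathcal A+\nu^{-2}U). \tag{7.1}$$

**(a)** By Lemma 5 and the energy inequality,
$$L'\le(E-I)'\le-\mathcal A-\frac1\nu\|\tilde p\|_2^2+\frac C\nu\|\nabla u\|_2^2 .$$
Also $L\le U+C\|\nabla u\|_2^2+CE/\nu$. So (2.3) and (7.1) give $L'+L/\nu\le C\nu^{-2}E$. Combining this with (3.1) and Lemma 6, we get
$$L'+\frac L\nu\le C\min\big\{\nu^{-2},\ \nu^{-1}e^{-ct/\nu}\big\}L .$$
The integral of the minimum over $\mathbb R_+$ is $(1+\log\nu)/(c\nu)$. Gronwall's lemma proves (a).

**(b)** By (6.1) and (2.4), $\|v_t+u\cdot\nabla v\|_2\le C\nu^{-1}\|\nabla u\|_2$. Hence (6.3) and (7.1) give
$$N'+\tfrac12\mathcal A\le C\nu^{-3}U,\qquad\text{and thus}\qquad N(t)\le Ce^{-ct}+C\nu^{-2}. \tag{7.2}$$
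Apply (1.2) to $H(\rho+\eta)$ and let $\eta\downarrow0$. This gives $U'=-\int p\sigma$.

Let $\varkappa(t)=\operatorname{ess\,sup}_xp^2/H$, where the quotient equals $2\gamma$ at $\rho=1$. Then $\varkappa\le C$. Since $\sigma=\tilde p/\nu+\operatorname{div}w$, Young's inequality gives
$$U'\ge-\frac\varkappa\nu U-\frac C{\nu^2}U-\frac\nu4\mathcal A .$$
Put $Y=U-\nu N$. By (7.2),
$$
Y'+\Big(\frac\varkappa\nu+\frac{C_1}{\nu^2}\Big)Y\ge\frac{C_1-C}{\nu^2}U+\frac\nu4\mathcal A-\Big(\varkappa+\frac{C_1}\nu\Big)N\ge0 . \tag{7.3}
$$
The last inequality follows from (7.1), on choosing first $C_1$ and then $\nu_1\ge C_1$ large.

At time $t_0=\sqrt\nu$, (7.2) gives $\nu N(t_0)\le C/\nu$. The energy inequality gives
$$|U(t_0)-U(0)|\le C\int_0^{t_0}\|\sigma\|_2\,dt\le C(t_0/\nu)^{1/2}=C\nu^{-1/4}.$$
So the hypothesis on $U(0)$ implies $Y(t_0)>0$.

Finally, (2.2) gives $(\varkappa-2\gamma)_+\le C\|p_+\|_\infty$, which is integrable on $\mathbb R_+$ by (5.5). Hence (7.3) yields
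$$E(t)\ge Y(t)\ge c'\exp\Big(-\Big(\frac{2\gamma}\nu+\frac{C_1}{\nu^2}\Big)t\Big)\qquad(t\ge t_0),$$
with $c'>0$ depending on the solution. ∎
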